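\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\hm}{\widehat\mu}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Symmetry without finite volume]{Symmetry of conformal metrics in $\R^4$ with constant $Q$-curvature and infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J30, 35B06, 53A30, 35J91}
\keywords{conformal geometry, constant $Q$-curvature, infinite volume, symmetry}

\begin{abstract}
We consider entire solutions of $\Delta^2u=e^u$ in $\R^4$ without assuming that $e^u$ is integrable. Every solution has a quadratic part. If this part is nonzero, we prove that $u$ is symmetric about a hyperplane. If it is zero and $\int_{B_R}e^u dx$ behaves like a power of $R$, we prove that $u$ is rotationally symmetric about a $2$-plane. No pointwise bound on $u$ is assumed. For solutions with regular volume growth, this answers negatively the four-dimensional case of a question of Huang and Ye.
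\end{abstract}
\maketitle

\section{Introduction}
A conformal metric $e^{2u}|dx|^2$ on $\R^{2m}$ has constant positive $Q$-curvature exactly when, after adding a constant to $u$,
\[
(-\Delta)^mu=e^{2mu}\quad\text{in }\R^{2m}.
\]
The stereographic projection provides the {\sl spherical} solutions.

\medskip
Much is known when the volume is finite. For $m=1$, all such solutions are spherical, by Chen \& Li \cite{CL}. For $m\ge2$ there are others (Chang \& Chen \cite{CC}, Wei \& Ye \cite{WY}), and Lin \cite{L} and Martinazzi \cite{M1} described their behavior at infinity. In $\R^4$, Lin also obtained symmetry results by moving planes, and showed that the volume is at most that of a spherical solution. For $m\ge3$ every volume occurs. After the work of Martinazzi \cite{M2}, this was proved by Huang \& Ye \cite{HY} for $m$ odd and by Hyder \cite{H} in general.

\medskip
For infinite volume and $m=1$, Liouville's formula describes the solutions through locally univalent meromorphic functions. Symmetry then holds only under strong restrictions, such as an upper bound or concavity; see Eremenko, Gui, Li \& Xu \cite{EGLX} and the recent paper \cite{GLWX}. No such formula is available for $m\ge2$. One obtains examples of infinite volume by extending radial solutions from a lower dimension (see \cite{FF,LY}), and Huang \& Ye asked whether there are solutions of infinite volume with no symmetry at all \cite[Question 3]{HY}.

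\medskip
We study this question for $m=2$. After an affine change of the unknown, the equation reads
\begin{equation}\label{eq}
\Delta^2u=e^u\quad\text{in }\R^4,\qquad u\in C^4(\R^4).
\end{equation}
Let $V(R)=\int_{B_R}e^udx$. We say that $u$ has {\sl regular volume growth of order $s$} if
\begin{equation}\label{reg}
\lim_{R\to\infty}\frac{V(2R)}{V(R)}=2^s,\qquad 0\le s<2.
\end{equation}
We shall see that $V(R)=o(R^2)$ for every solution. Hence \eqref{reg} holds whenever $V(R)\sim cR^s$ for some $c>0$ and some $s$.

\begin{thm}\label{main}
Every solution of \eqref{eq} with regular volume growth is symmetric about a hyperplane, and strictly decreasing away from it.
\end{thm}

This is false in the plane. If the developing map has a polynomial Schwarzian derivative, the area of $B_R$ is asymptotic to a power of $R$ (Nevanlinna \cite{N}), but in general the solution has no symmetry.

\medskip
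Our results are more precise. By Proposition \ref{rep} below, each solution of \eqref{eq} determines a symmetric matrix $A\ge0$ such that
\begin{equation}\label{quad}
\frac1{|B_R|}\int_{B_R}\Big|u(x)+\frac12Ax\cdot x\Big|dx=o(R^2)\quad\text{as }R\to\infty.
\end{equation}
When $A\ne0$, no hypothesis on the volume is needed.

\begin{thm}\label{thmA}
Let $u$ be any solution of \eqref{eq}, and let $e$ be an eigenvector of $A$ with positive eigenvalue. Then $u$ is symmetric about a hyperplane orthogonal to $e$, and strictly decreasing away from it.
\end{thm}

\begin{thm}\label{thmB}
Let $u$ be a solution of \eqref{eq} with $A=0$ and regular volume growth of order $s$.
\begin{itemize}
\item[(i)] If $s<1$, then $u$ is spherical.
\item[(ii)] If $s=1$, then after a rigid motion $u=U(|(x_1,x_2,x_3)|,x_4)$.
\item[(iii)] If $1<s<2$, then after a rigid motion $u=U(|(x_1,x_2)|,x_3,x_4)$.
\end{itemize}
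In {\rm(ii)} and {\rm(iii)}, $U$ is strictly decreasing in its first variable.
\end{thm}

Theorem \ref{main} follows at once from Theorems \ref{thmA} and \ref{thmB}. We have not been able to remove \eqref{reg} when $A=0$, so the question of \cite{HY} is not completely settled; see Section 4.

\medskip
Without an expansion at infinity, there is no evident way to start the moving planes. We use instead the midpoints of the intervals on which $u$ exceeds a given level, along lines of a fixed direction. These midpoints form a harmonic function for a nonlocal operator with positive kernel, and symmetry becomes a Liouville theorem. The positivity is the one exploited by Carrillo, Hittmeir, Volzone \& Yao \cite{CHVY}, for densities of finite mass, through continuous Steiner symmetrization \cite{B}.

\medskip
When $A=0$, the direction has to be found first. A monotonicity argument, related to that of D\'avila, Dupaigne, Wang \& Wei \cite{DDWW}, gives a homogeneous blow-down of $e^udx$. This is a critical measure for the logarithmic energy, a notion studied in the plane in \cite{MR}. A trace estimate, in the spirit of the dimension counting of \cite{Li}, shows that it lives on a $2$-plane. A Riccati inequality then produces one plane which works at all large scales.

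\section{Proof of Theorem \ref{thmA}}
\subsection{Preliminaries}
Throughout, $u$ solves \eqref{eq}, hence is smooth. We set
\[
d\mu=\frac{e^u}{8\pi^2}dx,\qquad M=M(R)=\mu(B_R),\qquad \jp x=\sqrt{1+|x|^2}.
\]
In a double integral the points are $x$ and $y$, and a prime means evaluation at the second point. We fix a smooth radial cut-off $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and put $\chi_R=\chi(\cdot/R)$. The constants in $\lesssim$ and $\asymp$ may depend on $u$, but not on the scale. If \eqref{reg} holds, then for every $\eta>0$,
\begin{equation}\label{potter}
C_\eta^{-1}\lambda^{s-\eta}\le\frac{M(\lambda R)}{M(R)}\le C_\eta\lambda^{s+\eta},\qquad\forall\;\lambda,R\ge1.
\end{equation}

The first step of the next proof is the inequality $\Delta u<0$, known from \cite{LY}.

\begin{prop}\label{rep}
We have $\int\jp y^{-2}d\mu<\infty$, so $M(R)=o(R^2)$. There are $b\in\R^4$ and a symmetric matrix $A\ge0$ such that \eqref{quad} holds and
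\begin{equation}\label{grad}
-\nabla u(x)=\int\Big(\frac{x-y}{|x-y|^2}+\frac y{\jp y^2}\Big)d\mu(y)+Ax-b.
\end{equation}
\end{prop}

\begin{proof}
Let $\bar u$ be the spherical mean of $u$ about a point $x_0$, seen as a radial function. Then $\Delta^2\bar u\ge e^{\bar u}$, so $\Delta\bar u$ is strictly increasing. If it were nonnegative somewhere, $\bar u$ would be positive near infinity. For $\varphi=\chi_R^8$ and $R$ large, we would get
\[
\int e^{\bar u}\varphi\le\int\bar u\,\Delta^2\varphi\lesssim R^{-4}\int_{B_{2R}\setminus B_R}\bar u\sqrt\varphi\lesssim R^{-2}\Big(\int e^{\bar u}\varphi\Big)^{1/2},
\]
which is absurd. Therefore
\[
0>\Delta\bar u(r)=\Delta u(x_0)+2\int_{B_r(x_0)}\big(|y-x_0|^{-2}-r^{-2}\big)d\mu(y),
\]
and the first assertion follows by letting $r\to\infty$. Define
\[
v(x)=-\int\Big(\ln\frac{|x-y|}{\jp y}+\frac{x\cdot y}{\jp y^2}\Big)d\mu(y).
\]
For $R\ge1$, the mean over $x\in B_R$ of the modulus of the integrand is at most $CR^2\jp y^{-1}(R+\jp y)^{-1}$. So the mean of $|v|$ over $B_R$ is $o(R^2)$.

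The function $P=u-v$ is biharmonic, and the spherical means of $\Delta v=-2\int|x-y|^{-2}d\mu$ tend to $0$. Hence $\Delta P(x_0)=\lim_{r\to\infty}\Delta\bar u(r)\le0$ for all $x_0$, and $\Delta P$ is constant. As $u^+\le e^u$, the mean of $P^+$ over $B_R$ is $o(R^2)$. By Liouville's theorem, $P$ is a polynomial of degree at most two, and its quadratic part must be nonpositive.
\end{proof}

For a vector field $\xi$, let
\[
K_\xi(x,y)=\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}+\frac{\xi(x)\cdot y}{\jp y^2}+\frac{\xi(y)\cdot x}{\jp x^2}.
\]
If $\xi$ is smooth and $|\xi|+\jp x|\nabla\xi|\lesssim\jp x^{-3}$, then $|K_\xi|\lesssim\jp x^{-2}\jp y^{-2}$ and
\begin{equation}\label{stat}
\int\dv\xi\,d\mu=\frac12\iint K_\xi\,d\mu\,d\mu+\int(Ax-b)\cdot\xi\,d\mu.
\end{equation}
For compactly supported $\xi$, this is the identity $\int\dv\xi\,d\mu=-\int\xi\cdot\nabla u\,d\mu$ combined with \eqref{grad}. The general case follows by dominated convergence.

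\medskip
For $\tau\ge1$, put $p=\tau+|x|^2$, $\rho=\rho_\tau=1/p$ and
\[
\nu(\tau)=\int\rho\,d\mu,\qquad a_\tau=\frac{\int x\rho^2d\mu}{\int\rho^2d\mu},\qquad H(\tau)=\int(x-a_\tau)\otimes(x-a_\tau)\rho^2d\mu.
\]
Then $0\le H\le\nu\,{\rm Id}$, and $\nu\to0$ as $\tau\to\infty$. Let $\theta$ be the angle between $(x,\sqrt\tau)$ and $(y,\sqrt\tau)$ in $\R^5$.

\begin{lem}\label{key}
Let $|e|=1$, $h=(x-a_\tau)\cdot e$ and
\[
\mathcal P=\frac12\iint\frac{|hp'-e^{2i\theta}h'p|^2}{p^2p'^2|x-y|^2}d\mu\,d\mu.
\]
Then
\[
\mathcal P+Ae\cdot He\le|He|^2+\frac{He\cdot e}\tau+2\int\rho^2d\mu\le|He|^2+\frac{3\nu}\tau.
\]
\end{lem}

\begin{proof}
We have $p^2+p'^2-2pp'\cos2\theta=|x-y|^2(p+p'+2\tau+2x\cdot y)$. Therefore
\begin{multline*}
\frac{(h\rho^2-h'\rho'^2)(h-h')}{|x-y|^2}+hh'(\rho^2\rho'+\rho\rho'^2)\\
=\frac{|hp'-e^{2i\theta}h'p|^2}{p^2p'^2|x-y|^2}-2(\tau+x\cdot y)hh'\rho^2\rho'^2.
\end{multline*}
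Let $\xi=h\rho^2e$. Since $\int h\rho^2d\mu=0$ and $h\rho-(x\cdot e)\jp x^{-2}\in L^1(\mu)$, the left-hand side has the same integral as $K_\xi$. Also $\int xh\rho^2d\mu=He$. So \eqref{stat} gives
\[
\mathcal P+Ae\cdot He=|He|^2+\int\big(\rho^2-4h(x\cdot e)\rho^3\big)d\mu.
\]
We conclude with $4|h||x|\rho\le2|h|/\sqrt\tau\le1+h^2/\tau$.
\end{proof}

\subsection{Decay away from a hyperplane}
Fix a unit vector $e$ and write $t=x\cdot e$. In order to use them again in Section 3, we prove the next lemmas in either of two situations:
\begin{itemize}
\item[(A)] $Ae=\alpha e$ with $\alpha>0$;
\item[(B)] $A=0$, \eqref{reg} holds with $s\ge1$, and $\int_{B_R}t^2d\mu\lesssim R^2$ for $R\ge1$. Here we put $\alpha=0$.
\end{itemize}
In case (B), the Cauchy--Schwarz inequality on dyadic annuli and \eqref{potter} give
\begin{equation}\label{tail}
\int|t|\rho_{R^2}\,d\mu\lesssim\frac{\sqrt{M}}R.
\end{equation}

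\begin{lem}\label{prep}
In case {\rm(A)}, $\int t^4\jp x^{-4}d\mu<\infty$. In case {\rm(B)},
\[
-\partial_eu(x)=\int\frac{t-t'}{|x-y|^2}d\mu(y).
\]
\end{lem}

\begin{proof}
(A) Since $|He|^2\le\nu He\cdot e$, Lemma \ref{key} gives, for $\tau$ large,
\[
\int(t-a_\tau\cdot e)^2\rho^2d\mu\lesssim\int\rho^2d\mu.
\]
As $\rho_{4\tau}\asymp\rho_\tau$, we get $|(a_{4\tau}-a_\tau)\cdot e|\lesssim1$, so $a_\tau\cdot e=O(\ln\tau)$. Thus $R^{-4}\int_{B_R}t^4d\mu\lesssim R^2\int\rho_{R^2}^2d\mu$ for $R$ large. The sum of the right-hand side over $R=2^j$ is at most $C\int\jp x^{-2}d\mu$.

\medskip
(B) By \eqref{grad} and \eqref{tail}, $\partial_eu=\beta-\int(t-t')|x-y|^{-2}d\mu(y)$ for some constant $\beta$. Hence
\begin{equation}\label{weak}
\int(\partial_e\varphi+\beta\varphi)d\mu=\frac12\iint\frac{(\varphi-\varphi')(t-t')}{|x-y|^2}d\mu\,d\mu,\qquad\forall\;\varphi\in C_c^\infty.
\end{equation}
We shall often use the identity
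\begin{equation}\label{alg}
(g^2t-g'^2t')(t-t')=(gt-g't')^2-tt'(g-g')^2.
\end{equation}
Take $\varphi=\chi_R^2t$. Since $(\chi_R-\chi_R')^2\lesssim R^2\rho_{R^2}\rho'_{R^2}|x-y|^2$, \eqref{tail} and \eqref{alg} yield
\[
\iint_{B_R\times B_R}\frac{(t-t')^2}{|x-y|^2}d\mu\,d\mu\lesssim M+R\sqrt M\lesssim R\sqrt M.
\]
Now take $\varphi=\chi_R$. Using the last estimate on $B_{4R}\times B_{4R}$ and \eqref{tail} elsewhere, we find
\[
|\beta|M\lesssim\frac MR\Big(1+(R\sqrt M)^{1/2}+\sqrt M\Big)=o(M).
\]
So $\beta=0$.
\end{proof}

\begin{lem}\label{cone}
Assume {\rm(A)} or {\rm(B)}, and let $\Omega_L=\{|t|\ge R/L,\ |x|\le LR\}$. For all $L\ge2$ and $N>0$,
\[
\int_{\Omega_L}(e^u+e^{2u})dx=O(R^{-N})\quad\text{as }R\to\infty.
\]
\end{lem}

\begin{proof}
Constants may depend on $L$. In both cases $\mu(\Omega_L)=O(1)$ for every $L$. Let $\Omega=\Omega_{4L}$ and
\[
v(x)=\int_\Omega\ln\frac{8LR}{|x-y|}d\mu(y).
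\]
For $x\in\Omega_{2L}$ and $y\notin\Omega$, the integrand in \eqref{grad} is $O(R\jp y^{-1}(R+\jp y)^{-1})$. So
\begin{equation}\label{lip}
\nabla(u-v)=-Ax+o(R)\quad\text{in }\Omega_{2L}.
\end{equation}
Let $F=-\partial_e(u-v)$ on $\Omega_{2L}\cap\{t>0\}$. In case (A), $F\gtrsim R$. In case (B) we use Lemma \ref{prep}. The points of $B_{4LR}\setminus\Omega$ contribute to $F$ at least $cM/R$, while those outside $B_{4LR}$ contribute at least $-C\sqrt M/R$ by \eqref{tail}. In both cases $F\gtrsim R^{-1/2}$ for $R$ large.

Take $\varphi\ge0$ supported in $\Omega_{2L}\cap\{t>0\}$, equal to $1$ on $\Omega_L\cap\{t>0\}$, with $|\nabla\varphi|\lesssim1/R$. Then
\[
\int\varphi F\,d\mu=\int\partial_e\varphi\,d\mu-\frac12\iint_{\Omega\times\Omega}\frac{(\varphi-\varphi')(t-t')}{|x-y|^2}d\mu\,d\mu\lesssim\frac{\mu(\Omega)}R.
\]
The side $t<0$ is similar, so $\mu(\Omega_L)\lesssim R^{-1/2}\mu(\Omega_{4L})$. By iteration, $\mu(\Omega_L)=O(R^{-N})$ for all $L$ and $N$.

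Finally $v\ge0$ in $\Omega$. Averaging over a ball of radius $1/R$ and using \eqref{lip}, we get $e^{u-v}\lesssim R^4\mu(\Omega)$ in $\Omega_L$. As in \cite{BM}, Jensen's inequality gives $\int_\Omega e^{2v}dx\lesssim R^4$ once $\mu(\Omega)\le1$. This proves the bound for $e^{2u}$.
\end{proof}

\subsection{The equation for the midpoints}\label{mid}
Assume (A) or (B), and write $x=(z,t)\in\R^3\times\R$. By Lemma \ref{cone}, all the moments of $\mu$ on the cone $\{|t|\ge|z|\}$ are finite. In particular $e^{u(z,\cdot)}\in L^1(\R)$ for a.e.\ $z$.

Let $\hm$ be the Lebesgue measure on $\{(x,\ell):0<8\pi^2\ell<e^{u(x)}\}$. Its projection on $\R^4$ is $\mu$. For a point $(z,t,\ell)$ of this set, let $I$ be the connected component of $\{e^{u(z,\cdot)}>8\pi^2\ell\}$ which contains $t$. Its endpoints are semicontinuous functions of $(z,t,\ell)$, and they are finite a.e. We write
\[
I=(c-r,c+r),\qquad w=\sqrt{c^2+r^2}.
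\]
By a {\sl function of $I$} we mean a function which is constant on each segment $\{z\}\times I\times\{\ell\}$. Replacing an integrand $g$ by its mean $[g]_I$ over these segments does not change its integral. Notice that
\begin{equation}\label{means}
[t]_I=c,\qquad w^2\le3[t^2]_I,\qquad[\partial_eu]_I=0,
\end{equation}
the last equality because $u$ takes the same value at both ends of $I$.

\begin{lem}\label{kernel}
Let $d=|z-z'|>0$. The mean of $(t-t')|x-y|^{-2}$ over $I\times I'$ equals $(c-c')k$, where $k=k(I,I')$ is symmetric and
\[
\frac1{d^2+(w+w')^2}\le k\le\frac1{d^2}.
\]
This remains true if $I$ is a single point.
\end{lem}

\begin{proof}
If $c=c'$, the mean vanishes and we set $k=d^{-2}$. So let $\delta=c-c'>0$ and $g(t)=t/(d^2+t^2)$. The variable $t-t'-\delta$ has an even unimodal density, so its law is a mixture of uniform laws on intervals $(-L,L)$ with $L\le r+r'$. For each of them,
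\[
\frac1{2L}\int_{-L}^Lg(\delta+t)dt=\frac1{2L}\operatorname{artanh}\frac{2\delta L}{d^2+\delta^2+L^2}\ge\frac\delta{d^2+\delta^2+L^2},
\]
and $\delta^2+L^2\le(w+w')^2$. The same mean is at most $\delta/d^2$, since $g$ is odd and its derivative is at most $d^{-2}$.
\end{proof}

\begin{lem}\label{harm}
Let $G$ be a function of $I$ such that $G-[t\jp x^{-2}]_I\in L^1(\hm)$. There is a constant $\beta$ such that
\[
\frac12\iint\big[(\varphi-\varphi')(c-c')k+\varphi G'+\varphi'G\big]d\hm\,d\hm+\alpha\int\varphi c\,d\hm=\beta\int\varphi\,d\hm
\]
for every function $\varphi$ of $I$ which vanishes for large $|z|$ and satisfies $|\varphi|\le C(1+|c|)$. In case {\rm(B)} we may take $G=0$ and $\beta=0$.
\end{lem}

\begin{proof}
In a cylinder $\{|z|<R\}$, the function $\int_{B_1(x)}|x-y|^{-1}d\mu(y)$ is bounded, by Lemma \ref{cone} and the Cauchy--Schwarz inequality. So the modulus of the integrand in \eqref{grad} has integral $O(\jp x^2)$ there. Moreover $\int|\varphi|\jp x^2d\hm<\infty$. We may therefore insert \eqref{grad}, or Lemma \ref{prep} in case (B), into the identity $\int\varphi\,\partial_eu\,d\hm=0$ given by \eqref{means}. It remains to average over $I\times I'$ and to symmetrize.
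\end{proof}

\begin{lem}\label{const}
If $c$ is a.e.\ equal to a constant $c_0$, then $u$ is symmetric about $\{t=c_0\}$, and $\partial_eu<0$ for $t>c_0$.
\end{lem}

\begin{proof}
For a.e.\ $(z,\ell)$, the set $\{e^{u(z,\cdot)}>8\pi^2\ell\}$ is empty or is one interval centered at $c_0$. The symmetry follows by continuity. Subtracting \eqref{grad} at $(z,c_0)$ from \eqref{grad} at $x=(z,t)$, we obtain
\[
-\partial_eu(x)=(t-c_0)\Big(\alpha+\int k(\{x\},I')d\hm\Big),
\]
and $k>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA} completed}
In this subsection the weights depend only on $z$: we put $p=\tau+|z|^2$ and $\rho=1/p$. By Lemmas \ref{prep} and \ref{cone} and by \eqref{means}, the functions $\rho$, $t^4\rho^2$ and $w^4\rho^2$ are $\hm$-integrable. Let $h=c-c_\tau$, where the constant $c_\tau$ is chosen so that $\int h\rho^2d\hm=0$. Since $|\rho-\jp x^{-2}|\le C_\tau(1+t^2)\rho^2$, we can apply Lemma \ref{harm} with
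\[
G=h\rho,\qquad\varphi=g^2h,\qquad g=\chi_j(z)\rho,\quad j\ge\sqrt\tau.
\]
Denote by $W$ the integrand of the double integral. We claim that
\begin{equation}\label{W}
W\ge-C|hh'|\big[(\rho\rho')^{3/2}+(w^2+w'^2)(\rho\rho')^2\big],
\end{equation}
with $C$ independent of $\tau$ and $j$. We may assume $p\le p'$.

If $hh'\ge0$, then \eqref{alg} and Lemma \ref{kernel} give
\[
W\ge hh'\big[g^2\rho'-(g-g')^2d^{-2}\big].
\]
When $p'\le4p$, \eqref{W} follows because $g$ is radial and $|\nabla g|\lesssim\rho^{3/2}$. When $p'>4p$, it follows from $(g-g')^2\le g^2+\rho'^2$ and
\[
d^{-2}\le(\sqrt{p'}-\sqrt p)^{-2}\le\rho'\big(1+C\sqrt{p/p'}\big).
\]

If $hh'<0$, then $W\ge|hh'|\big[g^2(k-\rho')-\rho\rho'^2\big]$. Since $d^2\le p'+3\sqrt{pp'}$, Lemma \ref{kernel} gives
\[
k\ge\rho'-\rho'^2\big(3\sqrt{pp'}+(w+w')^2\big),
\]
and \eqref{W} follows again.

Letting $j\to\infty$ and using the Cauchy--Schwarz inequality, we arrive at
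\[
\alpha\int h^2\rho^2d\hm\le C\Big[\int\rho\,d\hm+\Big(\int w^4\rho^2d\hm\int\rho^2d\hm\Big)^{1/2}\Big]\int h^2\rho^2d\hm.
\]
The bracket tends to $0$ as $\tau\to\infty$. So $h=0$ for $\tau$ large, and Lemma \ref{const} applies.\qed

\section{Proof of Theorem \ref{thmB}}
From now on $A=0$ and \eqref{reg} holds. Until Subsection \ref{last}, $\rho=(\tau+|x|^2)^{-1}$ again, and $\tau=R^2$. By \eqref{potter},
\begin{equation}\label{nuM}
\tau\nu(\tau)\asymp M(R).
\end{equation}

\subsection{Sublinear growth}\label{sub}
Let $s<1$. Then $\int|x|\rho\,d\mu\lesssim M/R$. Hence \eqref{weak} holds for each unit vector $e$, with some $\beta$, and the point $a=\nu^{-1}\int x\rho\,d\mu$ satisfies $|a|\lesssim R$. Let $h=(x-a)\cdot e$ and take $\varphi=\chi_j^2\rho h$ in \eqref{weak}. For $j\ge R$ we have
\begin{equation}\label{cut}
|\chi_j\sqrt\rho-\chi_j'\sqrt{\rho'}|\le C|x-y|\sqrt{\rho\rho'}.
\end{equation}
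By \eqref{alg}, the integrand on the right of \eqref{weak} is at least $-C|hh'|\rho\rho'$, so Fatou's lemma applies as $j\to\infty$. Moreover $\int\rho h\,d\mu=0$ and
\[
\frac{(\rho h-\rho'h')(h-h')}{|x-y|^2}+\rho\rho'hh'=\rho\rho'\,\frac{\tau(h-h')^2+|hy-h'x|^2}{|x-y|^2}.
\]
Summing over an orthonormal basis of vectors $e$, we obtain
\[
\frac{\tau\nu^2}2\le\int\dv\big(\rho(x-a)\big)d\mu\le\Big(4+\frac{|a|}R\Big)\nu.
\]
By \eqref{nuM}, the volume is finite. Lin \cite[Theorems 1.1 and 1.2]{L} proved that a solution of finite volume is a polynomial of degree at most two plus $O(\ln|x|)$ at infinity, and that it is spherical if it is $o(|x|^2)$. As $A=0$, (i) follows.

\subsection{A flat blow-down}
Let now $1\le s<2$, and define
\[
f_R(x)=-\frac{u(Rx)}{M(R)},\qquad\mu_R(\Omega)=\frac{\mu(R\Omega)}{M(R)}.
\]
By \eqref{grad} and \eqref{stat}, there is $b_R\in\R^4$ such that, for every smooth field $\xi$ with compact support,
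\begin{gather}
\nabla f_R=\int\Big(\frac{x-y}{|x-y|^2}+\frac y{\jp y^2}\Big)d\mu_R(y)-b_R,\label{gradR}\\
\frac12\iint K_\xi\,d\mu_Rd\mu_R-b_R\cdot\int\xi\,d\mu_R=\frac1M\int\dv\xi\,d\mu_R\longrightarrow0\quad\text{as }R\to\infty.\label{statR}
\end{gather}
By \eqref{potter}, the measures $\jp y^{-2}\mu_R$ are bounded and tight. The spherical means $\bar f_R$ about the origin satisfy
\begin{equation}\label{mean}
r^3\partial_r\bar f_R(r)=2\int_0^r\!\!\int\frac{\varrho^3}{\max(\varrho,|y|)^2}\,d\mu_R(y)\,d\varrho.
\end{equation}
Hence $0\le\partial_r\bar f_R\lesssim r^{-1/2}+r$ for $r\ge1/R$, while $f_R\to0$ uniformly in $B_{1/R}$. Since $u^+\le e^u$, the negative part of $f_R$ tends to $0$ in $L^1_{loc}$. So the subharmonic functions $f_R$ are bounded in $L^1_{loc}$, and $b_R$ is bounded by \eqref{gradR}.

Thus every sequence $R\to\infty$ has a subsequence along which $f_R\to f$ in $L^1_{loc}$, $\mu_R\rightharpoonup\mu_\infty$ and $b_R\to b_\infty$. We call $(f,\mu_\infty)$ a {\sl blow-down}. The formulas \eqref{gradR} and \eqref{mean} pass to the limit, and $\bar f(0^+)=0$. Also $\mu_\infty\ne0$, and $\mu_\infty(B_{2r})=2^s\mu_\infty(B_r)$ by \eqref{reg}. Consequently
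\begin{equation}\label{props}
f\ge0,\qquad\Delta f\ge0,\qquad\Delta^2f=-8\pi^2\mu_\infty,\qquad\bar f(2r)=2^s\bar f(r).
\end{equation}
In particular $f\lesssim|x|^s$. Furthermore $\mu_\infty$ has no atoms, and
\begin{equation}\label{crit}
\frac12\iint K_\xi\,d\mu_\infty d\mu_\infty=b_\infty\cdot\int\xi\,d\mu_\infty,\qquad\forall\;\xi\in C_c^\infty(\R^4,\R^4).
\end{equation}
Indeed, \eqref{statR} gives \eqref{crit} with ``$\le$'' if $K_\xi$ is replaced by its lower semicontinuous envelope. Take $\xi=(x-x_0)\chi_\delta(x-x_0)$. As $\delta\to0$, this envelope tends to the characteristic function of $\{(x_0,x_0)\}$, with a uniform bound $C\jp x^{-2}\jp y^{-2}$. So $\mu_\infty(\{x_0\})=0$. Since $K_\xi$ is continuous off the diagonal, \eqref{crit} now follows from \eqref{statR}.

\begin{lem}\label{hom}
There is a blow-down for which $f$ is homogeneous of degree $s$.
\end{lem}

\begin{proof}
Let $(f,\mu_\infty)$ be any blow-down, and let $(f_\e,\mu_\e)$ be its mollification. Since $f_\e\Delta^2f_\e\le0$, Caccioppoli's inequality gives $\int_{B_r}|\nabla^2f_\e|^2dx\lesssim r^{2s}$ for $r\ge\e$.

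Write $|x|=e^t$ and $f_\e=e^{st}v$, with $v$ defined on $\R\times\Sp^3$. Then $v$ is bounded in $H^2((t,t+1)\times\Sp^3)$, uniformly for $t\ge\ln\e$. With $\Lambda=-\Delta_{\Sp^3}$,
\[
|x|^{4-s}\Delta^2f_\e=\big[(\partial_t+s)^4-2(\Lambda+2)(\partial_t+s)^2+\Lambda^2\big]v.
\]
The part of this operator which is odd in $\partial_t$ is $4s\partial_t(\partial_t^2+s^2-2-\Lambda)$. Let $T\ge1$ be a multiple of $\ln2$. Let $\zeta(t)\ge0$ be equal to $1$ on $[-T,T]$, supported in $[-T-1,T+1]$, and bounded in $C^2$ independently of $T$. We multiply by $\zeta v_t$ and integrate by parts. The even part leaves only terms which contain derivatives of $\zeta$, and these are controlled by the $H^2$ bound. Thus
\begin{multline*}
4s\int_{|t|<T}\big(v_{tt}^2+|\nabla_{\Sp^3}v_t|^2+(2-s^2)v_t^2\big)\\
\le C+8\pi^2\int\zeta|x|^{-2s}(x\cdot\nabla f_\e-sf_\e)\,d\mu_\e,
\end{multline*}
with $C$ independent of $T$, provided that $\e$ is small enough.

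The pair $(f_\e,\mu_\e)$ satisfies \eqref{gradR} with a vector $b_\e\to b_\infty$. For $\xi=\zeta|x|^{-2s}x$, the absence of atoms and \eqref{crit} therefore give
\[
\int\xi\cdot\nabla f_\e\,d\mu_\e=\frac12\iint K_\xi\,d\mu_\e d\mu_\e-b_\e\cdot\int\xi\,d\mu_\e\longrightarrow0\quad\text{as }\e\to0.
\]
As $f_\e\ge0$, the limit $v=e^{-st}f$ satisfies
\begin{equation}\label{weiss}
\int_{|t|<T}\big(v_{tt}^2+|\nabla_{\Sp^3}v_t|^2+(2-s^2)v_t^2\big)\le C.
\end{equation}
Let $\bar v$ be the mean of $v$ over $\Sp^3$. Poincar\'e's inequality gives $\int|\nabla_{\Sp^3}v_t|^2\ge3\int(v_t-\bar v_t)^2$. By \eqref{props}, $\bar v$ has period $\ln2$, so Wirtinger's inequality gives $\int v_{tt}^2\ge\int\bar v_{tt}^2\ge3\int\bar v_t^2$. Hence
\[
(5-s^2)\int_{\R\times\Sp^3}v_t^2\le C.
\]
The functions $2^{-js}f(2^jx)$ are again blow-downs. By a diagonal argument, a subsequence converges to a blow-down as $j\to\infty$, and $v_t=0$ for this limit.
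\end{proof}

\begin{lem}\label{plane}
Let $1\le s<2$ and let $\sigma$ be a probability measure on $\Sp^3$. Suppose that the measure $r^{s-1}dr\,d\sigma$ satisfies \eqref{crit} for some vector $b_\infty$. Then the support of $\sigma$ spans a space of dimension $n\le2$. If $s=1$, then $n=1$.
\end{lem}

\begin{proof}
Write $x=r\vartheta$ and $y=r'\vartheta'$. Fix $e\in\R^4$, and put $h=\vartheta\cdot e$, $\bar h=\int h\,d\sigma$.

\medskip
{\it Step 1}. An inequality on the sphere.

After changing $b_\infty$, we may replace $y\jp y^{-2}$ by $y|y|^{-2}\mathbf 1_{|y|>1}$ in $K_\xi$, and likewise for $x$. Take $\xi=\psi(r)(x\cdot e)e$ with $\psi\in C_c^\infty(0,\infty)$. The left-hand side of \eqref{crit} becomes
\[
\iint_{r<r'}\Big[\frac{(\xi-\xi')\cdot(x-y)}{|x-y|^2}+\frac{\xi\cdot y}{r'^2}\Big]+\iint\frac{\xi\cdot y}{r'^2}\big(\mathbf 1_{r'>1}-\mathbf 1_{r'>r}\big),
\]
and both integrals converge absolutely. In the first one, put $r=\omega r'$ and integrate in $r'$. Since $\psi$ is arbitrary, we get
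\[
Qr^{2s-1}+\bar h^2r^s\int_1^r\varrho^{s-2}d\varrho=(b_\infty\cdot e)\bar h\,r^s,\qquad\forall\;r>0,
\]
where, with $D=1+\omega^2-2\omega\,\vartheta\cdot\vartheta'$,
\[
Q=\int_0^1\!\!\iint\Big[\frac{\omega^{1-s}h^2+\omega^{s-1}h'^2-(\omega^{-s}+\omega^s)hh'}D+\omega^{-s}hh'\Big]d\sigma\,d\sigma\,d\omega.
\]
If $s>1$, this gives $Q=-\bar h^2/(s-1)$. If $s=1$, it gives $\bar h=0$ and $Q=0$. In all cases $Q\le0$.

\medskip
{\it Step 2}. The trace estimate.

Let
\[
a=\omega^{1-s}+\omega^{s-1},\qquad g=(1-\omega)(\omega^{-s}-\omega^{s-1})\ge0,\qquad L_\omega=\frac1D-\frac1{1+\omega^2}.
\]
We have $a+g=\omega^{-s}+\omega^s$. For fixed $\omega<1$, the integrand of $Q$, symmetrized in $\vartheta$ and $\vartheta'$, is therefore
\[
\frac{a(h-h')^2}{2D}+\frac{a+\omega^{2-s}-\omega^s}{1+\omega^2}\,hh'-gL_\omega hh'.
\]
Now $D\le(1+\omega)^2$, and the coefficient of $hh'$ in the second term is at least $a(1+\omega)^{-2}$. So $Q\le0$ implies
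\begin{equation}\label{gap}
\gamma\int h^2d\sigma\le\int_0^1g\iint L_\omega hh'\,d\sigma\,d\sigma\,d\omega,\qquad\gamma:=\int_0^1\frac{a\,d\omega}{(1+\omega)^2}.
\end{equation}
The kernel $L_\omega$ is a power series in $\vartheta\cdot\vartheta'$ with nonnegative coefficients. It defines a nonnegative operator on $L^2(\sigma)$, whose trace is $2\omega(1-\omega)^{-2}(1+\omega^2)^{-1}$. The linear functions form a subspace of $L^2(\sigma)$ of dimension $n$. Summing \eqref{gap} over an orthonormal basis of this subspace, we obtain
\[
n\gamma\le J:=\int_0^1\frac{2(\omega^{1-s}-\omega^s)}{(1-\omega)(1+\omega^2)}d\omega.
\]

\medskip
{\it Step 3}. Computation of $J/\gamma$.

If $s=1$, then $\gamma=1$ and $J=\pi/2$, so $n=1$. Let $s>1$ and $\phi=\pi(s-1)/2\in(0,\pi/2)$. Euler's integrals give $\gamma=2\phi/\sin2\phi$ and
\begin{align*}
\int_0^1\frac{\omega^{1-s}-\omega^s}{1-\omega}d\omega&=\frac1s+\frac1{s-1}-\pi\cot2\phi,\\
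\int_0^1\frac{(1+\omega)(\omega^{1-s}-\omega^s)}{1+\omega^2}d\omega&=\frac\pi{2\cos\phi}+\frac\pi{2\sin\phi}-\frac1s-\frac1{s-1}.
\end{align*}
The sum of these two integrals is $J$. With $q=\sin(\phi/2)$, we find
\[
\frac J\gamma=\frac{\pi(\sin\phi+\cos\phi-\cos2\phi)}{2\phi}=\frac{\pi q}{\phi}\Big(\cos\frac\phi2+\sin\frac{3\phi}2\Big)\le\frac\pi2\Big(1+3q-\frac{q^2}2-4q^3\Big).
\]
On $q\ge0$, the cubic is maximal at $q=(\sqrt{145}-1)/24$, where it is less than $1.9$. Thus $n\le J/\gamma<0.95\,\pi<3$.
\end{proof}

\subsection{One plane for all scales}
\begin{prop}\label{flat}
There is a subspace $E\subset\R^4$ such that {\rm(B)} holds for every unit vector $e\in E$. Moreover $\dim E\ge2$, and $\dim E\ge3$ if $s=1$.
\end{prop}

\begin{proof}
We take $\tau$ large, and denote $\partial_\tau$ by a dot.

\medskip
{\it Step 1}. A Riccati inequality.

We use the notation of Lemma \ref{key}. If $R\le|x|\le2R$ and $y\in B_{R/4}$, the angle $\theta$ stays in a fixed compact subset of $(0,\pi/2)$. Hence $|hp'-e^{2i\theta}h'p|\gtrsim|h'|p$ there. This annulus and $B_{R/4}$ both have mass $\asymp M$, so
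\[
M\int_{B_{R/4}}h^2d\mu\lesssim R^6\mathcal P.
\]
For $x\in\R^4$ and $y\in B_{R/4}$, we have $|x-y|^2\le4p$, and thus
\[
h^2\rho^3\le\frac{8|hp'-e^{2i\theta}h'p|^2}{p^2p'^2|x-y|^2}+\frac{2h'^2\rho}{R^4}.
\]
Integrating and using \eqref{nuM}, we obtain $\tau\nu\int h^2\rho^3d\mu\lesssim\mathcal P$. Since $\int h\rho^2d\mu=0$, we also have $-\dot He\cdot e=2\int h^2\rho^3d\mu$. Lemma \ref{key} now gives, for every unit vector $e$,
\begin{equation}\label{ric}
0\le-\tau\dot He\cdot e\le C_1\Big(\frac{|He|^2}\nu+\frac1\tau\Big).
\end{equation}

\medskip
{\it Step 2}. Each ordered eigenvalue $\lambda(\tau)$ of $H$ satisfies either $\lambda\lesssim1/\tau$ or $\lambda\gtrsim\nu$.

The function $\lambda$ is locally Lipschitz, and for a.e.\ $\tau$ we have $\dot\lambda=\dot He\cdot e$ for some corresponding unit eigenvector $e$. Let $Y=\lambda-2C_1/\tau$. As $\tau\nu\to\infty$, \eqref{ric} gives
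\[
-\tau\dot Y\le\frac{C_1\lambda^2}\nu-\frac{C_1}\tau\le\frac{2C_1Y^2}\nu.
\]
If $Y\le0$ for all large $\tau$, the first alternative holds. Otherwise $Y(\tau_0)>0$ for some large $\tau_0$. Then $Y$ stays positive and, by \eqref{potter} and \eqref{nuM},
\[
\frac1{Y(\tau)}\le\frac1{Y(\tau_0)}+2C_1\int_{\tau_0}^\tau\frac{d\varrho}{\varrho\,\nu(\varrho)}\lesssim\frac1{\nu(\tau)}.
\]
This is the second alternative.

We call {\sl small} the eigenvalues of the first kind. Let $R\to\infty$ along a sequence which produces the blow-down of Lemma \ref{hom}, and let $e$ be orthogonal to the support of $\mu_\infty$. Then
\[
\frac{He\cdot e}\nu\lesssim\int\frac{(x\cdot e)^2}{\jp x^4}d\mu_R\longrightarrow0.
\]
Lemma \ref{plane} applies to a multiple of $\mu_\infty$. So there are at least two small eigenvalues, and at least three if $s=1$.

\medskip
{\it Step 3}. Convergence of the eigenspaces.

Let $\Pi(\tau)$ be the spectral projection associated with the small eigenvalues. By \eqref{ric}, $|\Pi\dot H\Pi|\lesssim\tau^{-2}$ and $|\dot H|\lesssim\nu/\tau$. The spectral gap is $\gtrsim\nu$ and $-\dot H\ge0$, so
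\[
|\dot\Pi|\lesssim\frac{|({\rm Id}-\Pi)\dot H\Pi|}\nu\le\frac{|\dot H|^{1/2}|\Pi\dot H\Pi|^{1/2}}\nu\lesssim\frac1{\tau\sqrt{M}}.
\]
By \eqref{potter}, $\Pi$ converges to the projection $\Pi_\infty$ on a subspace $E$, and $|\Pi-\Pi_\infty|\lesssim M^{-1/2}$. For a unit vector $e\in E$, we deduce that $He\cdot e\lesssim1/\tau+\nu/M\lesssim1/\tau$. In particular,
\[
\int_{B_R}(t-a_{R^2}\cdot e)^2d\mu\lesssim R^2.
\]
It follows that $|(a_{4R^2}-a_{R^2})\cdot e|\lesssim R/\sqrt M$. Summing over dyadic scales with \eqref{potter}, we get $|a_{R^2}\cdot e|\lesssim R/\sqrt M$. Hence $\int_{B_R}t^2d\mu\lesssim R^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB} completed}\label{last}
Fix a unit vector $e\in E$. We use the notation of Subsection \ref{mid}, with $p=\tau+|z|^2$ and $\rho=1/p$. All integrals are now taken with respect to $\hm$. By (B), Lemma \ref{cone} and \eqref{means}, we have for $\tau=R^2$ large
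\begin{equation}\label{cyl}
\hm\{|z|<R\}\asymp M,\qquad\int_{|z|<R}w^2\lesssim R^2,\qquad\int\rho|c|\lesssim\frac{\sqrt M}R.
\end{equation}
Let $h=c-c_\tau$, where the constant $c_\tau$ is chosen so that $\int\rho h=0$. Define $S(\tau)\ge0$ by
\[
S(\tau)^2=\tau\iint\rho\rho'(c-c')^2k.
\]

\medskip
{\it Step 1}. We claim that
\begin{equation}\label{S}
S(\tau)^2\le4\int\rho|h|\cdot\int\rho|h|\min\big(1,w\sqrt\rho\big).
\end{equation}

Apply Lemma \ref{harm} with $\varphi=\chi_j(z)^2\rho h$. By \eqref{alg}, the bound $k\le d^{-2}$ and \eqref{cut} in the variable $z$, the integrand is at least $-C|hh'|\rho\rho'$. Fatou's lemma and $\int\rho h=0$ give $\iint\rho\rho'W\le0$, where
\[
W=k\tau(h-h')^2+k\big(|z'|^2h^2+|z|^2h'^2-(|z|^2+|z'|^2)hh'\big)+hh'.
\]
If $hh'\ge0$, then
\[
W\ge k\tau(h-h')^2+hh'\big(1-k(|z|-|z'|)^2\big)\ge k\tau(h-h')^2.
\]
If $hh'<0$, let $X=(|z|+|z'|)^2+2\tau\ge\max(d^2,p+p')$. Since $(h-h')^2\ge4|hh'|$,
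\[
W\ge\tfrac12k\tau(h-h')^2-|hh'|(1-kX).
\]
By Lemma \ref{kernel},
\[
1-kX\le\frac{(w+w')^2}{X+(w+w')^2}\le\min\big(1,w\sqrt\rho\big)+\min\big(1,w'\sqrt{\rho'}\big).
\]
This proves \eqref{S}.

\medskip
{\it Step 2}. The midpoint $c$ is constant.

Let $R_j=2^j$, $M_j=M(R_j)$, $S_j=S(R_j^2)$ and $Z_j=\{|z|<R_j\}$. By \eqref{cyl}, the set $Z_j^*=Z_j\cap\{w<R_j\}$ has measure $\asymp M_j$ for $j$ large. Let $\gamma_j$ be the mean of $c$ over $Z_j^*$. On $Z_j\times Z_j^*$ we have $k\gtrsim(R_j^2+w^2)^{-1}$, so Jensen's inequality gives
\begin{equation}\label{poin}
\int_{Z_j}\frac{(c-\gamma_j)^2}{1+w^2/R_j^2}\lesssim\frac{S_j^2R_j^4}{M_j},\qquad|\gamma_j-\gamma_{j-1}|\lesssim\frac{S_jR_j^2}{M_j}.
\end{equation}

Let $\eta=(2-s)/4$. By \eqref{cyl} and \eqref{S}, $S_j\lesssim\sqrt{M_j}/R_j$, so $2^{\eta j}S_j\to0$. There are therefore arbitrarily large $n$ such that
\[
S_j\le\e_j:=2^{-\eta(j-n)}S_n,\qquad\forall\;j\ge n.
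\]
Fix such an $n$ and let $\tau=R_n^2$. The constants below do not depend on $n$. By \eqref{potter} and \eqref{poin}, $|\gamma_j-\gamma_n|\lesssim\e_jR_j^2/M_j$. Hence, for $\gamma=\gamma_n$,
\begin{equation}\label{osc}
\int_{Z_j}\frac{(c-\gamma)^2}{1+w^2/R_j^2}\lesssim\frac{\e_j^2R_j^4}{M_j},\qquad\forall\;j\ge n.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{cyl}, the estimate \eqref{osc} implies
\[
\int_{Z_j}|c-\gamma|\lesssim\e_jR_j^2,\qquad\int_{Z_j}|c-\gamma|\min\Big(1,\frac w{R_j}\Big)\lesssim\frac{\e_jR_j^2}{\sqrt{M_j}}.
\]
Dividing by $R_j^2$ and summing over $j\ge n$, we get
\begin{equation}\label{sum}
\int\rho|c-\gamma|\lesssim S_n,\qquad\int\rho|c-\gamma|\min\big(1,w\sqrt\rho\big)\lesssim\frac{S_n}{\sqrt{M_n}}.
\end{equation}
The first bound shows that $|c_\tau-\gamma_n|\lesssim S_nR_n^2/M_n\lesssim\e_jR_j^2/M_j$. So \eqref{osc}, and with it \eqref{sum}, also holds for $\gamma=c_\tau$. Now \eqref{S} gives
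\[
S_n^2\le CM_n^{-1/2}S_n^2.
\]
Since $M_n\to\infty$, we conclude that $S_n=0$ for some $n$. As $k>0$, the function $c$ is constant.

\medskip
{\it Step 3}. Conclusion.

By Lemma \ref{const}, for each unit vector $e\in E$ there is a hyperplane orthogonal to $e$ about which $u$ is symmetric, and this hyperplane is exactly $\{\partial_eu=0\}$. Choose the origin on the hyperplanes associated with an orthonormal basis of $E$. Then $\partial_eu(0)=0$ for all $e\in E$, so all these hyperplanes contain the origin. The corresponding reflections generate $O(E)$. Thus $u$ is invariant under $O(E)$ and strictly decreasing with the distance to $E^\perp$. By Proposition \ref{flat}, (ii) and (iii) follow.\qed

\section{Further remarks and open questions}
The radial entire solutions of $\Delta^2u=e^u$ in $\R^3$ (see \cite{FF,LY}), seen as functions on $\R^4$, have regular volume growth of order one. The borderline ones decay linearly and fall under Theorem \ref{thmB} (ii). The others fall under Theorem \ref{thmA}. We do not construct solutions with $s>1$ here. However, the bound $n\le2$ in Lemma \ref{plane} is optimal, as shown by the measure $r^{1/2}dr$ on three coplanar half-lines meeting at angles $2\pi/3$.

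\medskip
By Theorems \ref{thmA} and \ref{thmB}, a solution of \eqref{eq} without symmetry would have $A=0$, and its ratio $V(2R)/V(R)$ would either tend to $4$ or have no limit. Apart from power bounds on the volume, we used \eqref{reg} only to control the spherical mean of $v$ in \eqref{weiss}. This is the only mode which can contribute negatively there, and it can do so only when $s>\sqrt2$.

\medskip
\noindent
{\bf Question 1}: Does Theorem \ref{main} hold without \eqref{reg}?

\medskip
For $m\ge3$, even solutions of finite volume can have a polynomial part of degree larger than two \cite{H}, so the starting point of our argument is lost.

\medskip
\noindent
{\bf Question 2}: For $m\ge3$, is there a solution of $(-\Delta)^mu=e^{2mu}$ in $\R^{2m}$ without any symmetry, for which the volume of $B_R$ is asymptotic to a positive power of $R$?

\end{document}
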